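\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C}P}
\def\T{{\mathcal T}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\SW}{SW}

\title{Exponentially many smooth structures on $K3$ with bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Donaldson's discovery that homeomorphic $4$-manifolds need not be
diffeomorphic \cite{Do} was soon followed by infinite families of
smooth structures on a single manifold \cite{FM}, and knot surgery
\cite{FS2} has made such families plentiful. To count them one has to
limit the size of the manifolds. Martelli \cite{Ma} introduced a
complexity for this purpose and proved that only finitely many closed
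smooth $4$-manifolds have complexity at most $n$. He showed that the
simply connected ones fall into roughly $n^2$ homeomorphism classes,
and he asked how the number of diffeomorphism classes grows. Auckly
\cite{Au} proved that at least $n^{c\sqrt[3]{n}}$ of these classes are
homeomorphic to the $K3$ surface. He suggested that his method might
reach $n^{c\sqrt n}$, and that the true rate for simply connected
manifolds might be $n^{cn}$. We know of no later improvement.

This paper raises the bound for $K3$ to $e^{cn}$, using only K\"ahler
surfaces (Theorem \ref{thm:exp}). We then ask whether there can be
still more. We show that $K3$ has at least as many smooth structures of
complexity at most $n$ as $S^3$ has triangulations with at most $cn$
tetrahedra (Theorem \ref{thm:sphere}). We also show that there are at
least as many simply connected symplectic $4$-manifolds of complexity
at most $n$ as there are simply connected \emph{Kirby diagrams} of size
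at most $cn$ (Theorem \ref{thm:sharp}). If framings are included in
the size of a diagram, then the first bound is optimal among complex
surfaces and the last is optimal among all simply connected manifolds,
in both cases up to the value of $c$.

We do not decide whether the true growth is faster than exponential.
Theorem \ref{thm:sharp} identifies it, when framings are counted, with
the growth of a class of graphs. Theorem \ref{thm:sphere} shows that an
exponential upper bound, even for $K3$ alone, would settle the open
problem of whether $S^3$ has only exponentially many triangulations;
see \cite{Gr,DP}.

Here are the definitions. A Kirby diagram consists of pairs of disks in
the plane, which represent $1$-handles, and a link diagram whose
strands may end on the disks, which represents $2$-handles. Endpoints
on paired disks are matched by a reflection. The handles of higher
index need not be drawn \cite{LP}. The \emph{weight} of a diagram is
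its total number of disks, strands and crossings, and the
\emph{complexity} $\cx(X)$ is the least weight of a diagram for $X$.
Framings are arbitrary integers and cost nothing. We define the
\emph{framed complexity} $\cx_f(X)$ to be the least weight of a diagram
for $X$ in which all $2$-handles have the blackboard framing. Thus
$\cx\le\cx_f$. Our lower bounds on the number of manifolds are proved
for $\cx_f$, so they also hold for $\cx$. The matching upper bounds are
proved only for $\cx_f$.

We follow the plan of \cite{Au}. Section \ref{man} constructs three
families of manifolds and distinguishes their members by
Seiberg--Witten invariants. Section \ref{diag} finds diagrams for them,
and Section \ref{count} does the counting. The main saving comes from
passing through triangulations instead of drawing the diagrams
directly. The first family depends on the distortion of unipotent
elements in $SL_3(\Z)$, due to Lubotzky, Mozes and Raghunathan
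\cite{LMR}. The second, like Auckly's, uses knot surgery with
prescribed Alexander polynomials. The third combines Gompf's way of
killing loops by symplectic sums \cite{Go} with the link surgery of
Fintushel--Stern \cite{FS2} and McMullen--Taubes \cite{McT}.

Manifolds are oriented and equivalences preserve orientation. The
three families have negative signature, so this convention does not
affect the lower bounds. We pass freely between the PL and smooth
categories. The letters $c$ and $C$ denote positive constants that may
change from line to line.

\section{The manifolds}\label{man}

Let $E$ be an elliptic $K3$ surface with regular fiber $F$, and let
$E^\circ$ be the complement of an open tubular neighborhood of $F$. It
is simply connected. For a simply connected $X$ with $b^+>1$ we regard
the Seiberg--Witten invariant $\SW_X$ as an element of the group ring
$\Z[H_2(X)]$, writing $e^a$ for the group element $a$. Diffeomorphisms
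preserve it up to sign.

\paragraph{Elliptic surfaces.}
For coprime odd integers $p,q\ge1$, let $E_{p,q}$ be the result of
logarithmic transformations of multiplicities $p$ and $q$ on two fibers
of $E$. We use the following known facts; see \cite{Ko,FS1} and
\cite[Chapters 3 and 8]{GS}. The diffeomorphism type of $E_{p,q}$
depends only on the multiplicities. It is a K\"ahler surface
homeomorphic to $K3$, and every complex surface homeomorphic to $K3$ is
diffeomorphic to some $E_{p,q}$. The canonical class is
\begin{equation}\label{canon}
K=(2pq-p-q)\,\phi
\end{equation}
with $\phi$ primitive. It is a basic class, and every basic class is
$k\phi$ with $|k|\le 2pq-p-q$. In particular the surfaces $E_{p,1}$ are
pairwise nondiffeomorphic.

\paragraph{Ribbon knots.}
Let $\T$ be a simplicial triangulation of $S^3$ with $m$ tetrahedra.
Its dual graph is connected and $4$-regular, so it has an Euler circuit
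$v_1,v_2,\dots,v_r=v_1$, where $r=2m+1$. The circuit crosses each
triangle once, and each tetrahedron appears at most three times in the
list. Put
\[
\ell(i)=\min\{j : v_j=v_i\}.
\]
The sequence $\ell(1),\dots,\ell(r)$ determines the dual graph. We
construct a knot whose Alexander polynomial records this sequence.

Take two long thin disks $A_0$ and $B$ that follow the circuit from
$v_1$ to $v_r$. For $1\le j\le r$ take a small disk $A_j$ in the
tetrahedron $v_j$. All of these disks are oriented and disjoint. Join
them by the following disjoint bands, attached compatibly with the
orientations and meeting the disks only as stated.
\begin{itemize}
\item For $1\le j\le r$, a band starts on $A_{j-1}$ and ends on $A_j$.
It crosses from $v_{j-1}$ into $v_j$, or stays in $v_1$ if $j=1$.
Inside $v_j$ it passes positively through $B$ and then negatively
through $A_0$.
\item One long band starts on $A_0$ in $v_1$, follows the circuit, and
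ends on $B$ in $v_r$. At its $i$th step it passes positively through
$A_{\ell(i)}$. This is possible because $v_{\ell(i)}=v_i$.
\end{itemize}
The bands connect the disks in the pattern of a tree, so the union is a
ribbon disk. It has $3r$ ribbon singularities.

\begin{defn}
Let $J$ be the boundary of this ribbon disk. The manifold $X_\T$ is the
result of knot surgery on $E$ along $F$ with the knot $J$.
\end{defn}

Thus $X_\T=E^\circ\cup(S^1\times(S^3\setminus\nu J))$, with the
longitude of $J$ glued to the meridian of $F$. By \cite{FS2} it is
homeomorphic to $K3$, and $\SW_{X_\T}=\Delta_J(e^{2[F]})$. Since $[F]$
is primitive, the diffeomorphism type of $X_\T$ determines $\Delta_J$.

Push the ribbon disk into $B^4$. Its exterior has a $1$-handle for each
disk and a $2$-handle for each band \cite[\S6.2]{GS}, and its
fundamental group is
\[
\langle\, b,a_0,\dots,a_r \mid a_{j-1}g=ga_j\ (1\le j\le r),\quad
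a_0w=wb\,\rangle ,
\]
where $g=ba_0^{-1}$ and $w=a_{\ell(1)}\cdots a_{\ell(r)}$. We compute
its Alexander module by Fox calculus, sending each generator to $t$ and
setting $da_0=0$. Then $dg=db$, and the first $r$ relations give
$da_j=da_{j-1}+(t-1)\,db$. Hence $da_j=j(t-1)\,db$. The last relation
gives $(t-1)\,dw=t^r\,db$. So the module is $\Z[t^{\pm1}]/(f)$, where
\[
f(t)=t^r-(t-1)^2\sum_{i=1}^r\ell(i)\,t^{i-1}.
\]
The group of a ribbon knot surjects onto the group of the disk
exterior, so $f$ divides $\Delta_J$.

Resolving the ribbon singularities gives a Seifert surface of genus at
most $3r$ \cite{Fox}. Thus $\Delta_J$ has degree at most $6r$. It is
primitive because $\Delta_J(1)=\pm1$, so it has at most $2^{6r}$
divisors up to units. As $f(0)=-1$ and $\deg f=r+1$, the class of $f$
up to units determines $f$, then $r$ and $\ell$, and then the dual
graph. Finally, a given dual graph comes from at most $C^m$
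triangulations: it remains only to assign the faces of each tetrahedron
to the incident edges and to choose the gluing maps. We have proved the
following, whatever choices were made in the construction.

\begin{lem}\label{lem:knots}
Among the triangulations $\T$ of $S^3$ with at most $m$ tetrahedra, at
most $C^m$ give the same diffeomorphism type $X_\T$.
\end{lem}

\paragraph{Braids.}
Call a finite connected simple graph \emph{filled} if its $3$-cycles
normally generate its fundamental group. Let $\gamma_d(m)$ be the
number of isomorphism classes of filled graphs with at most $m$
vertices and all degrees at most $d$. Let $G$ be one of these graphs.
In the rest of this section constants depend on $d$.

Thicken $G$ to an oriented surface $P$, with a disk $P_v$ for each
vertex and a band for each edge. Cap off $\partial P$ with disks to
obtain a closed surface $\Sigma$. The map $\pi_1(G)\to\pi_1(\Sigma)$ is
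onto. Choose the following objects in $P$.
\begin{itemize}
\item For each vertex, a disk $U_v$ inside $P_v$ and a marked point
$p_v$ inside $U_v$.
\item For each edge $uv$, a thin disk $W_{uv}$ running along the band
from inside $U_u$ to inside $U_v$. These disks are disjoint and miss
the points $p_x$. The disk $W_{uv}$ meets $\bigcup U_x$ only in its two
ends, and we mark one point inside each end.
\item A family of based loops in $P\setminus\bigcup U_x$. It consists
of one loop running once along each $3$-cycle of $G$, one loop $z_v$
encircling $U_v$ in $P_v$ for each $v$, and one constant loop $z_0$. We
mark the base points, and require that none of them lies on another
loop or in a disk $W_{uv}$.
\end{itemize}
Each loop meets a bounded number of others. We can therefore divide
$S^1$ into a bounded number of intervals $I_0,\dots,I_k$ and assign one
of $I_1,\dots,I_k$ to each loop, so that loops that meet receive
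different intervals.

Now move the marked points as time runs once around $S^1$. During $I_0$
the two points in each $W_{uv}$ are exchanged by a half twist in that
disk. During its assigned interval, the base point of each loop travels
once around the loop. At all other times these points are at rest, and
the $p_v$ never move. No two points collide, so they trace out a closed
braid $L$ in $Y=S^1\times\Sigma$. It has components $L_v$, $L_{uv}$ and
$L_z$ corresponding to the vertices, edges and loops. Let $M$ be the
exterior of $L$.

We frame $L$ as follows, writing $\lambda_i\in H_1(M)$ for the class of
the longitude of $L_i$. Give $L_v$ the product framing. The part of
$U_v$ outside $p_v$ and the interiors of the disks $W$ is connected and
is never visited by a marked point. So the vertical circle over any
point of it represents $\lambda_v$. Next, the genus two handlebody
\[
Q=(I_0\times W_{uv})\cup\bigl(S^1\times(W_{uv}\cap(U_u\cup U_v))\bigr)
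\]
meets $L$ only in $L_{uv}$. In $Q$ this component is homologous to the
sum of two vertical circles on $\partial Q$, one over each end of
$W_{uv}$. Hence some longitude of $L_{uv}$ is homologous to that sum in
$Q\setminus L_{uv}$. With this framing,
\begin{equation}\label{edge}
\lambda_{uv}=\lambda_u+\lambda_v .
\end{equation}
The framings of the components $L_z$ are arbitrary.

The classes $\lambda_v$ are linearly independent. Indeed,
$L_{z_v}-L_{z_0}$ bounds a $2$-chain made of three parts: a chain in
$S^1\times z_v$, a horizontal copy of the disk in $P_v$ bounded by
$z_v$, and the product of $S^1$ with a path that joins the two base
points and avoids $\bigcup U_x$. Intersection with this chain is a
homomorphism $H_1(M)\to\Z$. It takes the value $\pm1$ on $\lambda_v$
and vanishes on $\lambda_u$ for every other vertex $u$.

\begin{defn}
The manifold $X_G$ is the fiber sum of $S^1\times Y$ with one copy of
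$E$ along each torus $S^1\times L_i$. That is, we glue a copy of
$E^\circ$ to each boundary component of $S^1\times M$, matching $F$
with $S^1\times\lambda_i$ and the meridian of $F$ with that of $L_i$.
\end{defn}

Since $E^\circ$ is simply connected, $\pi_1(X_G)$ is the quotient of
$\pi_1(Y)=\Z\times\pi_1(\Sigma)$ by the components of $L$. The
component $L_{z_0}$ kills the factor $\Z$, and the other components
$L_z$ then kill the $3$-cycles. As $G$ is filled, $X_G$ is simply
connected. The link $L$ is transverse to the fibers of $Y\to S^1$, so
the tori $S^1\times L_i$ are symplectic for a product form on
$T^2\times\Sigma$. After rescaling the copies of $E$ to match areas,
Gompf's theorem \cite{Go} shows that $X_G$ is symplectic. Each copy of
$E^\circ$ contributes $2$ to $b^+$, so $b^+>1$.

By excision and duality, $H_j(X_G,S^1\times M)$ is a sum of copies of
$H^{4-j}(E^\circ)$. This vanishes for $j=3$ and is torsion free for
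$j=2$. The exact sequence of the pair and the K\"unneth formula now
show that $a\mapsto[S^1\times a]$ embeds $H_1(M)$ as a direct summand
of the free abelian group $H_2(X_G)$. We identify $H_1(M)$ with its
image.

We use the product formula of Taubes \cite{Ta} together with the
theorem of Meng and Taubes \cite{MeT}. The first says that the
Seiberg--Witten invariant of a manifold cut along $3$-tori is the
product of the relative invariants of the pieces, provided that some
real cohomology class of degree two is nonzero on each $3$-torus. Here
the symplectic class is such a class. The relative invariant of
$E^\circ$ is $e^{[F]}-e^{-[F]}$. The second says that, when $b_1(M)>1$,
the relative invariant of $S^1\times M$ is the multivariable Alexander
polynomial $\Delta_M$ with each group element $a$ replaced by $e^{2a}$.
Denote this by $\Delta_M^{(2)}$. Our $M$ has at least two boundary
tori, so $b_1(M)>1$. Thus, up to a unit,
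\begin{equation}\label{sw}
\SW_{X_G}=\Delta_M^{(2)}\prod_i\bigl(e^{\lambda_i}-e^{-\lambda_i}\bigr).
\end{equation}
Compare the link surgery formulas of \cite{FS2,McT}.

We do not need to compute $\Delta_M$, only to bound the number of its
factors. Let $\psi\colon H_1(M)\to\Z$ be induced by the fibration
$M\to S^1$, and extend it to $H_2(X_G)$. The \emph{breadth} of a
nonzero element of the group ring is the difference between the largest
and smallest values of $\psi$ on its support. Call the element
\emph{monic} if each of these two values is attained at a single term,
with coefficient $\pm1$. Breadth is additive under products, factors of
monic elements are monic, and a monic element of breadth zero is a
unit.

The fiber of $M$ has free fundamental group of rank $\rho\le Cm$. The
usual presentation of the group of a mapping torus shows that
$\Delta_M$ divides $\det(tI-A)$. Here $t$ is a group element with
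$\psi(t)=1$, and $A$ is the Fox Jacobian of the monodromy. By the chain
rule $A$ is invertible over $\Z[\ker\psi]$, so $\det(tI-A)$ is monic of
breadth $\rho$. The link $L$ has at most $Cm$ components, and each
$\psi(\lambda_i)$ is $1$ or $2$. By \eqref{sw}, $\SW_{X_G}$ is monic of
breadth at most $Cm$. It is therefore nonzero and has at most $Cm$
irreducible factors.

For $X=X_G$, let $\Lambda(X)$ be the set of lines $\Q a\subset
H_2(X;\Q)$, where $a$ ranges over the nonzero classes for which $e^a-1$
divides $\SW_X$. This set is preserved by diffeomorphisms. Every factor
of $e^a-1$ has its Newton polytope parallel to $a$, so binomials
belonging to different lines are coprime. Hence $|\Lambda(X)|\le Cm$.

By \eqref{sw}, $\Lambda(X)$ contains the set $\Lambda_0$ of lines
$\Q\lambda_v$ and the set $\Lambda_1$ of lines $\Q\lambda_{uv}$. These
two subsets determine $G$. Its vertices are the elements of
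$\Lambda_0$. By \eqref{edge} and independence, two vertices are
adjacent exactly when the plane they span contains an element of
$\Lambda_1$. There are at most $3^{Cm}$ ways to choose two disjoint
subsets of $\Lambda(X)$, which gives the next lemma.

\begin{lem}\label{lem:braids}
The manifold $X_G$ is simply connected and symplectic. Among the filled
graphs with at most $m$ vertices and degrees at most $d$, at most $C^m$
give the same diffeomorphism type $X_G$, where $C$ depends only on $d$.
\end{lem}

\section{Kirby diagrams}\label{diag}

We obtain diagrams from triangulations. In the constructions below we
allow simplices to be glued along faces in a nonsimplicial way, since
two barycentric subdivisions correct this and multiply the size by a
constant. We use the standard fact that any PL triangulation of the
boundary of a compact PL manifold extends over the interior.

Suppose that a closed $4$-manifold $X$ is triangulated with $m$
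four-dimensional simplices, and consider the dual handle decomposition.
The boundary of each of its $m$ zero-handles contains five attaching
balls, joined in pairs by ten arcs. Frame the $2$-handle dual to a
triangle by the direction of one vertex of that triangle. There are
then only finitely many possible configurations of balls and framed
arcs. Draw each of them once as a diagram in $S^2$, using kinks to
obtain the blackboard framing.

Each $1$-handle identifies two balls by one of finitely many maps, and
each of these maps is isotopic to the standard reflection. Performing
the isotopy in a collar of one ball inserts one of finitely many framed
braids. We now have $m$ diagrams of bounded weight, in $m$ spheres,
with the disks paired by reflections. Cancel the $1$-handles in a
spanning tree of the dual graph against $0$-handles. Each cancellation
takes the connected sum of two spheres along a pair of disks and
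splices the strands, without creating crossings. The result is one
diagram in one sphere, so the following bound holds.

\begin{lem}\label{lem:tri}
If $X$ has a triangulation with $m$ four-dimensional simplices, then
$\cx_f(X)\le Cm$.
\end{lem}

We apply this first to torus surgery. Fix a triangulation $\Theta$ of
$T^3=\R^3/\Z^3$. For each of the twelve elementary matrices $s$ with
off-diagonal entry $\pm1$, fix a triangulation of $T^3\times I$ that
restricts to $\Theta$ at one end and to $s\Theta$ at the other. If
$A=s_1\cdots s_k$, stack these layers, transforming the $j$th by
$s_1\cdots s_{j-1}$. This interpolates between $\Theta$ and $A\Theta$
with at most $Ck$ simplices. By \cite{LMR}, every $A\in SL_3(\Z)$ is
such a product with $k\le C\log(2\|A\|)$, where $\|A\|$ is the largest
absolute value of an entry. So regluing $T^2\times D^2$ by $A$ along a
fixed torus costs only $C\log(2\|A\|)$ simplices. If the third
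coordinate is the meridian, the matrix
\[
\begin{pmatrix}1&0&0\\0&0&1\\0&-1&p\end{pmatrix}
\]
gives a logarithmic transformation of multiplicity $p$. By Lemma
\ref{lem:tri},
\begin{equation}\label{upper1}
\cx_f(E_{p,q})\le C\log(2pq).
\end{equation}

The other two families come from framed links. Let $Y$ be a closed
$3$-manifold triangulated with $m$ tetrahedra. Represent a framed link
$L\subset Y$ by a union $\mathcal A$ of disjoint annuli, each with one
boundary circle on $L$. Suppose that the intersection of $\mathcal A$
with each tetrahedron, read in barycentric coordinates, belongs to a
fixed finite list of polyhedra. We triangulate the exterior $M$ of $L$
in three steps, with constants that depend only on the list.

First, the barycentric subdivision of $Y$ folds onto a standard
tetrahedron, by sending the barycenter of each $i$-simplex to the $i$th
vertex. The pieces of $\mathcal A$ have only finitely many possible
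images. Choose one subdivision of the standard tetrahedron in which all
these images are subcomplexes, and pull it back. This triangulates $Y$
with at most $Cm$ tetrahedra and with $\mathcal A$ as a subcomplex.

Second, subdivide barycentrically twice and remove the interior of the
simplicial neighborhood of $L$. On each boundary torus, the
intersection with $\mathcal A$ is a simplicial longitude. The boundary
of the disk dual to an edge of $L$ is a simplicial meridian, and it
meets this longitude in one point.

Third, cut each boundary torus along these two curves to get a
triangulated square. Use it as the bottom of a cube whose top is a
fixed triangulated torus, cut open in the same way. Triangulate the
four sides by coning from their centers, cone the whole boundary from
the center of the cube, and identify opposite sides. This attaches a
collar whose size is linear in that of the boundary torus. Now $M$ has
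at most $Cm$ tetrahedra, and every boundary torus carries the same
fixed triangulation in meridian--longitude coordinates.

The barycentric subdivision of the product cell structure on
$S^1\times M$ has at most $Cm$ simplices. It restricts to one fixed
triangulation on each of the at most $Cm$ boundary components. For a
fixed gluing map, extend this triangulation over $E^\circ$ once and for
all. Lemma \ref{lem:tri} then gives the following.

\begin{lem}\label{lem:link}
Let $L\subset Y$ be a framed link as above. Glue a copy of $E^\circ$ to
each boundary component of $S^1\times M$, by a map that is fixed in
meridian--longitude coordinates. The resulting manifold has framed
complexity at most $Cm$, where $C$ depends only on the list and the
gluing map.
\end{lem}

Consider the knot $J$ associated with $\T$. Each triangle of $\T$ is
crossed by exactly four strips: $A_0$, $B$, the long band and one short
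band. Order the vertices of $\T$, and let these strips cross every
triangle in the same four segments. Each tetrahedron appears at most
three times in the circuit. So there are finitely many possibilities
for the combinatorial pattern inside it, including the faces of entry
and exit, the orientations, and the disks that each band must pierce.
Fix one polyhedral realization of each pattern, together with a thin
annulus along the knot in the direction normal to the ribbon disk. This
annulus gives the Seifert framing, because the pushoff meets the ribbon
disk twice, with opposite signs, at each ribbon singularity. Lemma
\ref{lem:link} applies, and
\begin{equation}\label{upper2}
\cx_f(X_\T)\le Cm .
\end{equation}

The braid associated with $G$ is handled in the same way. Each disk
$P_v$ and each band of $P$ meets a bounded number of the chosen loops
and disks, and there are boundedly many time intervals. So for fixed
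$d$ there are finitely many combinatorial patterns for the braid over a
disk or a band. Fix a triangulation of the disk or band and a
polyhedral framed model for each pattern, with standard positions where
disks and bands meet. The framing of $L_{uv}$ depends only on the pair
$(Q,L_{uv})$, so it can be built into these models. Triangulate the
caps of $\Sigma$ as cones, and subdivide $S^1\times\Sigma$
barycentrically. This uses at most $C_dm$ tetrahedra, and Lemma
\ref{lem:link} gives
\begin{equation}\label{upper3}
\cx_f(X_G)\le C_d\,m .
\end{equation}

For the converse estimates we have to extract information from an
arbitrary diagram. We begin with a surface. Suppose that $E_{p,q}$,
with $pq>1$, has a blackboard framed diagram of weight $n$. The
absolute values of the entries of the boundary map $\partial$ from
$2$-handles to $1$-handles sum to at most $n$. A minor is bounded by
the product of the $\ell^1$-norms of its columns, and hence by $2^n$.
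By Cramer's rule, $\ker\partial$ is rationally spanned by integer
vectors with entries of absolute value at most $2^n$. One of these
vectors represents a class $\alpha$ with $K\cdot\alpha\ne0$.

Take the corresponding oriented parallel copies of the cores of the
$2$-handles. Their boundaries run algebraically zero times over each
$1$-handle. So in each disk we can pair the endpoints of opposite sign
by disjoint arcs, using the same arcs in paired disks. These arcs sweep
out at most $n2^n$ bands in the $1$-handles. What remains is a link
diagram with at most $n4^n$ crossings, and Seifert's algorithm caps it
off in the $0$-handle. After tubing we obtain a connected surface
representing $\alpha$, of genus $g$ with $1\le g\le C^n$. Its
self-intersection number is the writhe of the link diagram, so
$|\alpha^2|\le n4^n$.

The surface $E_{p,q}$ has simple type and $b^+>1$. The adjunction
inequality $|K\cdot\alpha|+\alpha^2\le2g-2$ therefore holds whatever
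the sign of $\alpha^2$; see \cite{OS} and \cite[Theorem 2.4.8]{GS}.
With \eqref{canon} it gives $pq-1\le 2pq-p-q\le|K\cdot\alpha|\le C^n$.
Combining this with \eqref{upper1}, we find the order of magnitude of
the framed complexity.

\begin{lem}\label{lem:log}
For coprime odd $p$ and $q$,
\[
c\log(2pq)\le\cx_f(E_{p,q})\le C\log(2pq).
\]
\end{lem}

Next we extract a filled graph. Let $H$ be a connected graph with at
most $m$ vertices and bounded degrees, possibly with loops and multiple
edges. Suppose that $\pi_1(H)$ is normally generated by a family of
closed walks which together visit each vertex a bounded number of
times. Divide each edge into three, so that the graph becomes simple.
For each walk $x_1,\dots,x_l$, add a new cycle $y_1,\dots,y_l$, join
$y_i$ to $x_i$ and $x_{i+1}$, and triangulate the new cycle by
diagonals in a zigzag. This attaches a triangulated disk along each
walk. The result is a filled graph with at most $Cm$ vertices and
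bounded degrees. We recover $H$ by indicating which vertices are
original and which subdivide edges. So the number of graphs $H$ is at
most $C^m\gamma_d(Cm)$, where $C$ and $d$ depend only on the two
bounds.

This applies to the dual graph of a triangulated closed simply
connected PL $k$-manifold, with the walks around the faces of
codimension two. As before, the dual graph determines the triangulation
up to $C^m$ choices.

It also applies to Kirby diagrams. Let $D(n)$ be the number of diagrams
of weight at most $n$, without framings and up to
orientation-preserving homeomorphism of the plane, whose handlebodies
are simply connected. The strands and disk boundaries of such a diagram
form a plane graph, with vertices at the crossings and endpoints. Put a
vertex on any circle that has none. Make the graph connected by adding
edges in the complementary regions, with new vertices at their ends.
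Then form $H$ by adding an edge between each pair of matched endpoints.
Every $1$-handle contributes such an edge, since the handlebody is
simply connected. The graph $H$ has at most $Cn$ vertices, all of
degree at most four.

Take as walks the face boundaries of the plane graph, the loops formed
by two consecutive edges across a $1$-handle and the arcs between them,
and the attaching circles. The first two kinds reduce $\pi_1(H)$ to the
free group on the $1$-handles, and the third kind kills this group.
Each vertex is visited a bounded number of times. The diagram is
recovered from $H$ by specifying the types of the edges, the cyclic
orders at the vertices, the overcrossings, the disks and the outer
face. This involves at most $C^n$ choices, and proves the last lemma of
this section.

\begin{lem}\label{lem:graphs}
There are constants $C$ and $d_0$ with $D(n)\le C^n\gamma_{d_0}(Cn)$.
For each $k\ge2$ there are $C$ and $d$ such that closed simply
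connected PL $k$-manifolds have, in total, at most $C^m\gamma_d(Cm)$
simplicial triangulations with at most $m$ facets.
\end{lem}

\section{The complexity}\label{count}

By Lemma \ref{lem:log}, for large $n$ every $E_{p,1}$ with $p$ odd and
$p\le e^{cn}$ has framed complexity at most $n$. These surfaces are
pairwise nondiffeomorphic. In the other direction, $\cx_f(E_{p,q})\le
n$ forces $pq\le e^{Cn}$. This proves our first theorem.

\begin{thm}\label{thm:exp}
There are constants $c,C>0$ such that, for large $n$, the number of
diffeomorphism classes of complex surfaces homeomorphic to $K3$ with
framed complexity at most $n$ lies between $e^{cn}$ and $e^{Cn}$. In
particular, at least $e^{cn}$ pairwise nondiffeomorphic K\"ahler
surfaces homeomorphic to $K3$ have complexity at most $n$.
\end{thm}

The proof of the lower bound applies to any family of pairwise
nondiffeomorphic manifolds obtained by $1/k$ surgeries,
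$k=1,2,\dots$, along one curve on one torus. For example, the family of
Fintushel, Park and Stern \cite{FPS} gives $e^{cn}$ smooth structures
of complexity at most $n$ on $\CP^2\#3\overline{\CP}{}^2$.

Theorem \ref{thm:exp} also lets us remove the factors $C^m$ lost in the
earlier lemmas. Suppose that $N$ is a nondecreasing function with
$N(n)\ge e^{cn}$ for large $n$, and that a function $h$ satisfies
$h(m)^2\le C^mN(Cm)$. Then for each $A\ge1$ there is a constant $C'$
such that
\begin{equation}\label{absorb}
A^mh(m)\le N(C'm)\qquad\text{for large }m.
\end{equation}
Indeed, if $h(m)\ge(AC)^m$ then $A^mh(m)\le h(m)^2/C^m\le N(Cm)$.
Otherwise $A^mh(m)\le(A^2C)^m$, which is at most $N(C'm)$ for a
suitable $C'$.

Let $N_{K3}(n)$ count the diffeomorphism classes of manifolds
homeomorphic to $K3$ with framed complexity at most $n$. Let $S(m)$
count the isomorphism classes of simplicial triangulations of $S^3$
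with at most $m$ tetrahedra. Lemma \ref{lem:knots} and \eqref{upper2}
give $S(m)\le C^mN_{K3}(Cm)$. Two triangulations can be recovered from
their connected sum by marking the tetrahedra that came from the first,
so $S(m)^2\le4^mS(2m)$. Now \eqref{absorb} yields the second theorem.

\begin{thm}\label{thm:sphere}
There is a constant $c>0$ such that $N_{K3}(n)\ge S(cn)$ for large $n$.
In particular, the number of diffeomorphism classes of manifolds
homeomorphic to $K3$ with complexity at most $n$ is at least the number
of triangulations of $S^3$ with at most $cn$ tetrahedra.
\end{thm}

Finally, let $N(n)$ count the diffeomorphism classes of all closed
simply connected smooth $4$-manifolds with framed complexity at most
$n$, and let $N_s(n)$ count those that admit a symplectic structure.
Theorem \ref{thm:exp} gives $N_s(n)\ge e^{cn}$. Joining two filled
graphs by an edge gives a filled graph, so Lemma \ref{lem:braids} and
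\eqref{upper3} imply
\[
\gamma_d(m)^2\le4^m\gamma_{d+1}(2m)\le C^mN_s(Cm).
\]
By \eqref{absorb}, for any $A$ and $d$ there is a $C'$ with
$A^m\gamma_d(m)\le N_s(C'm)$ for large $m$. By Lemma \ref{lem:graphs},
both diagrams and triangulations are therefore bounded in number by
$N_s$, after a linear change of the variable. On the other hand, a
blackboard framed diagram determines at most one closed manifold
\cite{LP}, so $N(n)\le D(n)$. Together these estimates give the third
theorem.

\begin{thm}\label{thm:sharp}
There is a constant $c>0$ such that, for large $n$,
\[
D(cn)\le N_s(n)\le N(n)\le D(n).
\]
In particular, at least $D(cn)$ pairwise nondiffeomorphic simply
connected symplectic $4$-manifolds have complexity at most $n$.
Moreover, there are positive constants $C$, $d_0$, $c_d$ and $c'_k$
such that the following hold for large $n$.
\begin{enumerate}
\item For each $d$, we have
$\gamma_d(c_dn)\le N_s(n)\le N(n)\le C^n\gamma_{d_0}(Cn)$.
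\item For each $k\ge2$, the number of simplicial triangulations of
closed simply connected PL $k$-manifolds with at most $c'_kn$ facets is
at most $N_s(n)$.
\end{enumerate}
\end{thm}

Thus, up to a linear change of $n$, there are as many diffeomorphism
classes as there are diagrams, although by \cite{Ma} there are only
about $n^2$ homeomorphism classes. Requiring a symplectic structure, a
variant raised in \cite{Au}, does not change the rate. All our examples
have triangulations of the size used to bound their complexity. So the
lower bounds remain true if complexity is measured by the number of
simplices, and the case $k=4$ of the last statement is then sharp in
the same sense.

What remains open is the size of $D(n)$, for which we know only
$e^{cn}\le D(n)\le n^{Cn}$. By Theorem \ref{thm:sharp}, $N(n)$ is at
most exponential if and only if every $\gamma_d$ is. That would bound
the number of triangulated PL spheres exponentially in every dimension,
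which is unknown already in dimension three \cite{DP}. Likewise, the
rate $n^{cn}$ suggested in \cite{Au} holds for the framed complexity if
and only if $\gamma_d(m)\ge m^{cm}$ for some $d$, some $c>0$ and all
large $m$. Such a bound for graphs would give that rate for Martelli's
complexity as well.

We leave two further questions. The Euler characteristic of $X_G$ grows
with $G$, and we do not know whether the homeomorphism type of $K3$
alone achieves the rate $D(cn)$. We also do not know whether $\cx_f$ is
bounded by a constant multiple of $\cx$. If it is, then the upper
bounds in Theorems \ref{thm:exp} and \ref{thm:sharp} hold for
Martelli's complexity too, after a linear change of $n$.

\end{document}
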